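\documentclass[aps,prc,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\rr}{{\bf r}}
\newcommand{\bb}{{\bf b}}
\newcommand{\ro}{\bm{\rho}}

\begin{document}

\title{Bounds on the medium modification factor $I_{pp}$ in $pp$ collisions
from minimum bias $pA$ and $AA$ collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The away-side factor $I_{pp}$, which describes jet quenching in $pp$
collisions, cannot be measured directly. It has been proposed to probe it by
comparing the centrality dependence of $I_{AA}$ in O+O collisions with a model
calculation. We show that it can be bounded without such a calculation. If the
midrapidity matter is produced by a positive definite law, such as
$(T_AT_B)^q$ or $k_T$-factorization, then for weak quenching
$-\ln I_{pp}\ge \ln^2(I_{pA}/I_{pA}^{pdf})/\ln(I_{pA}^2/I_{AA})$, where
$I_{pA}^{pdf}$ is the nuclear PDF factor. The bound contains no parameter of
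the fireball or of the energy loss, and needs no centrality selection. We add
an upper bound and show that the resulting interval is optimal. For independent
gluon emission and power-like spectra we extend the lower bound to all orders
in the number of emitted gluons. In a solvable model of oxygen the interval
runs from 0.48 to 1.37 times the true value of $-\ln I_{pp}$.
\end{abstract}

\maketitle

\section{Introduction}

Collective effects in $pp$ collisions suggest that a small quark-gluon plasma
(QGP) may be formed in them (see \cite{review} for a review). In that case the
$pp$ reference of every jet quenching measurement is itself quenched. Zakharov
described this by a factor $R_{pp}$ for one-hadron spectra \cite{Z_pp,Z_hl} and
a factor $I_{pp}$ for the away-side yield per trigger particle \cite{Z_Ipp}.
Experiment gives only ratios of such yields $Y$,
\begin{equation}
I_{AB}=Y_{AB}/Y_{pp}\,,
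\label{IAB}
\end{equation}
in which the unquenched yield does not appear. The variation of $Y_{pp}$ with
the underlying event (UE) multiplicity can be measured \cite{ALICE_Ipp}, but
this requires an event selection that may bias the jets.

In \cite{Z25} Zakharov calculated $I_{AA}$ with and without a QGP in $pp$
collisions. Both scenarios describe the heavy ion data. For O+O collisions he
found that the ratio
\begin{equation}
{\cal R}=\frac{(1-I_{AA})_{0-5\%}}{(1-I_{AA})_{0-100\%}}
\label{ratio}
\end{equation}
is about 1.9 in the first scenario and 1.4 in the second, and proposed it as a
test. These numbers refer to one model of the fireball, of the induced gluon
spectrum and of the nuclear PDFs (nPDFs). The factor $I_{pA}$ was studied in
the same scheme in \cite{Z_IpA}.

Since then, signals of jet quenching in O+O collisions have been reported at
the LHC and RHIC \cite{CMS_OO,ALICE_OO,ATLAS_OO,STAR_OO}, and preliminary data
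on $I_{OO}$ have appeared \cite{ALICE_IOO}. The nPDF baselines have been
calculated in \cite{GMT,Jonas}. The authors of \cite{Jonas} proposed the double
ratio $R_{OO}/R_{pO}^2$, in which the nPDF effects largely cancel, and ALICE
found it to lie $4.9\sigma$ below the baseline \cite{ALICE_OO}. Numerical
calculations \cite{Faraday} give a suppression in $A+B$ collisions that depends
mainly on $\sqrt{AB}$. These works concern quenching relative to $pp$
collisions. To our knowledge, the absolute value of $I_{pp}$ has so far been
obtained only from models.

In the present paper we (a) show that the ratio (\ref{ratio}) alone does not
determine the scenario, and (b) replace it by bounds on $I_{pp}$. Our main
result is the inequality
\begin{equation}
-\ln I_{pp}\;\ge\;
\frac{\ln^2\big(I_{pA}/I_{pA}^{pdf}\big)}{\ln\big(I_{pA}^2/I_{AA}\big)}
\label{main}
\end{equation}
for minimum bias collisions at a common energy. It holds for weak quenching
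under the assumptions (\ref{lin}), (\ref{pos}) and (\ref{dep}) below. The idea
is that, seen from the jet production point, the two nuclei in a minimum bias
collision are statistically independent. The amount of quenching is then a
scalar product of two vectors, one for each beam, and obeys the
Cauchy--Schwarz inequality. A similar factorized geometry is familiar from
double parton scattering on nuclei \cite{ST}.

\section{Outline of the theoretical framework}

\subsection{Per-trigger yields in minimum bias collisions}

We consider $pp$, $pA$ and $AA$ collisions at the same $\sqrt{s_{NN}}$, with
both hadrons in a narrow symmetric window around $y=0$. The labels $A,B$ in
general formulas may also denote the proton. Let $Y^0_{AB}$ be the yield without
the medium. We define
\begin{equation}
\epsilon_{AB}=-\ln\frac{Y_{AB}}{Y^0_{AB}}\,,\qquad
I_{AB}^{pdf}=\frac{Y^0_{AB}}{Y^0_{pp}}\,,\qquad
I_{pp}=e^{-\epsilon_{pp}}\,.
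\end{equation}
For $pA$ and $AA$ collisions the measured factor (\ref{IAB}) equals
$I_{AB}^{pdf}\exp(\epsilon_{pp}-\epsilon_{AB})$. The data therefore fix two
differences,
\begin{align}
a&\equiv\epsilon_{pA}-\epsilon_{pp}=\ln\big(I_{pA}^{pdf}/I_{pA}\big)\,,
\label{a}\\
\Delta&\equiv\epsilon_{AA}-2\epsilon_{pA}+\epsilon_{pp}
=\ln\big(I_{pA}^2/I_{AA}\big)
+\ln\big[I_{AA}^{pdf}/(I_{pA}^{pdf})^2\big]\,.
\label{Delta}
\end{align}
The hard cross sections are bilinear in the PDFs, and for a symmetric window
the two beams contribute equally. The last term in (\ref{Delta}) is thus of
second order in the nuclear modification of the PDFs. This is the cancellation
used in \cite{Jonas}, and we have omitted this term in (\ref{main}).

Let $dP_A$ be the distribution of the internal configurations of the nucleus
$A$. It may include any nucleon correlations and any subnucleon structure. Let
$T_A(\ro)$ be the thickness function of a given configuration, normalized to
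$A$. At impact parameter $\bb$, jets are produced at the point $\ro$ with the
weight $T_A(\ro)T_B(\ro-\bb)$. In minimum bias collisions $\bb$ is integrated
over the whole plane. In the variables $\ro_A=\ro$, $\ro_B=\ro-\bb$ the average
over jet events becomes
\begin{equation}
\langle O\rangle_{AB}=\int\frac{dP_A\,d^2\rho_A\,T_A(\ro_A)}{A}
\int\frac{dP_B\,d^2\rho_B\,T_B(\ro_B)}{B}\;O\,.
\label{av}
\end{equation}
We denote by $\omega_A$ the configuration of $A$ with coordinates measured from
the jet production point. By (\ref{av}), $\omega_A$ and $\omega_B$ are
independent, and the distribution of each does not depend on the other beam.
Both distributions are isotropic, so we may fix the direction of the trigger.

\subsection{Jet quenching scheme}

Let $n(\rr)\ge0$ be the effective density of scattering centers per unit area
and rapidity, at the position $\rr$ relative to the jet production point. To
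first order in opacity the change of each fragmentation function is linear in
$n$. The one-hadron and di-hadron cross sections are then multiplied by $1-Z$
and $1-X$, respectively, where
\begin{equation}
Z=\int d^2r\,\zeta(\rr)n(\rr)\,,\qquad X=\int d^2r\,\chi(\rr)n(\rr)\,.
\label{lin}
\end{equation}
The functions $\zeta$ and $\chi$ contain the sums over parton flavors, the
fragmentation functions, the $p_T$ windows, the radiative and collisional
losses, and the time dependence of the density. We do not need their form. We
assume that they are common to the three systems. This neglects hydrodynamic
transverse expansion (as in \cite{Z25}) and products of nPDF and medium
corrections. To first order,
\begin{equation}
\epsilon_{AB}=\int d^2r\,k(r)\langle n(\rr)\rangle_{AB}\,,
\label{eps}
\end{equation}
where $k(r)$ is the azimuthal average of $\chi-\zeta$. We work in the
suppression region, defined by
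\begin{equation}
k(r)\ge0\,.
\label{pos}
\end{equation}

Condition (\ref{pos}) holds in two standard regimes. The first is the high
energy limit. There the induced spectrum is dominated by one rescattering, and
the medium enters through the integral $\int d\tau\,\tau\varrho(\tau)$ of the
volume density $\varrho$ along the jet \cite{GLV,Z01,Arnold}. So $k$ is a
non-negative function times a constant, which is positive whenever the yield is
suppressed. For Bjorken expansion \cite{Bjorken}, $\varrho\propto n/\tau$ and
$k\propto1/r$.

The second regime is independent gluon emission \cite{BDMS} with power-like
spectra. Take one parton species and neglect the fragments of the radiated
gluons. Let the one-hadron and di-hadron cross sections per logarithmic momentum
intervals behave as $(p_T^t)^{-\nu}$ and
$(p_T^t)^{-\alpha\nu}(p_T^a)^{-(1-\alpha)\nu}$, with $0<\alpha<1$. Here $t$ and
$a$ label the trigger and the associated hadron. Let $P(x,\rr)\ge0$ be the
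gluon spectrum induced on the trigger parton by a center at $\rr$. For the
recoil parton it is $P(x,-\rr)$. Each emission multiplies the parton momentum
by $1-x$. Summing the Poisson series, one finds that the two cross sections are
multiplied by $e^{-Z}$ and $e^{-X}$, with
\begin{equation}
\zeta(\rr)=\psi_\nu(\rr)\,,\quad
\chi(\rr)=\psi_{\alpha\nu}(\rr)+\psi_{(1-\alpha)\nu}(-\rr)\,,\quad
\psi_\nu(\rr)=\int dx\,P(x,\rr)\big[1-(1-x)^\nu\big]\,.
\label{poisson}
\end{equation}
Since $1-u^\alpha\ge\alpha(1-u)$ for $0\le u\le1$, we have
$\chi(\rr)\ge\alpha\zeta(\rr)+(1-\alpha)\zeta(-\rr)$. Azimuthal averaging gives
(\ref{pos}).

\subsection{Class of fireball models}

We assume that in each event the density has the form
\begin{equation}
n(\rr)=\int d\mu(\lambda)\,h(\lambda,\rr;\omega_A)\,h(\lambda,\rr;\omega_B)\,,
\label{dep}
\end{equation}
with some positive measure $\mu$ and some real function $h$. Neither has to be
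known. We call such a law positive definite. The following laws, with
event-by-event thickness functions, are of this type.

(i) $n\propto(T_AT_B)^q$ with any $q>0$, and positive sums of such terms. The
value $q=1$ describes binary collisions and the initial glasma energy density
\cite{Lappi}. The value $q=1/2$ is the geometric mean preferred by fits to soft
hadron data \cite{Trento,Giacalone}, taken here with full rather than
participant thicknesses. A power-like temperature dependence of the jet-medium
coupling only changes $q$.

(ii) $n=\varphi(\min(T_A,T_B))$ with any non-decreasing $\varphi$ and
$\varphi(0)=0$, since this equals
$\int d\varphi(\lambda)\theta(T_A-\lambda)\theta(T_B-\lambda)$. The function
$\varphi$ may have a threshold.

(iii) The fixed-coupling $k_T$-factorization formula \cite{KL} with an infrared
regulator $m$, for arbitrary local gluon distributions
$\phi({\bf k})=\phi(-{\bf k})$. In terms of their real Fourier transforms
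$\tilde\phi$,
\[
n\propto\int\frac{d^2p\,d^2k}{p^2+m^2}\,\phi_A({\bf k})\phi_B({\bf p}-{\bf k})
\propto\int d^2u\,K_0(mu)\,\tilde\phi_A({\bf u})\tilde\phi_B({\bf u})\,,
\]
and the Bessel function $K_0$ is positive.

The class contains both scenarios. There is no quenching in $pp$ collisions if
$h=0$ for a proton, or if $k(r)$ vanishes over the size of the $pp$ fireball.
The class does not contain the wounded nucleon law, used in \cite{Z25} to fix
the multiplicity, or a threshold in the product $T_AT_B$.

From (\ref{av}) and (\ref{dep}), every density correlator is a scalar product:
\begin{equation}
\langle n(\rr_1)\cdots n(\rr_j)\rangle_{AB}
=\int\prod_{i=1}^j d\mu(\lambda_i)\,F^{(j)}_AF^{(j)}_B\,,\qquad
F^{(j)}_A=\Big\langle\prod_{i=1}^j h(\lambda_i,\rr_i;\omega_A)\Big\rangle_A\,.
\label{gram}
\end{equation}
So it is a positive semidefinite matrix in the beam labels $A,B$. All
event-by-event fluctuations are included in (\ref{gram}). We write $F_A$ for
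$F_A^{(1)}$.

The assumption (\ref{dep}) can be tested on soft particles. Apply it to the
multiplicity density and integrate over $\ro$ and $\bb$ without the jet weight.
The same change of variables shows that
$\Sigma_{AB}=\sigma^{in}_{AB}\langle dN_{ch}/d\eta\rangle_{AB}$ obeys
$\Sigma_{pA}\le(\Sigma_{pp}\Sigma_{AA})^{1/2}$. For a single term in
(\ref{dep}) this is an equality, as in Regge factorization \cite{Mueller}. For
$pp$, $p$+Pb and Pb+Pb collisions at 5.02 TeV the cross sections are about
0.0676, 2.06 and 7.66 b \cite{sigma}. The multiplicity densities are about 4.17,
16.8 (non-single-diffractive) and 490 (averaged over centrality) \cite{mult}.
This gives $\Sigma_{pA}/(\Sigma_{pp}\Sigma_{AA})^{1/2}\approx1.06$ with an
uncertainty of about 7\%, compatible with a single term.

\section{Analytical results}

\subsection{The centrality ratio in O+O collisions}

We first show why (\ref{ratio}) is not sufficient. Set
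$I_{pp}=I_{AA}^{pdf}=1$. Take smooth Gaussian nuclei,
$T_A\propto\exp(-\rho^2/2v_A)$, and $n\propto(T_AT_B)^q$. Then
\[
T_A(\ro+\bb/2)\,T_A(\ro-\bb/2)\propto u\,e^{-\rho^2/v_A}\,,\qquad
u=e^{-b^2/4v_A}\,.
\]
The shapes of the fireball and of the jet distribution do not depend on $b$.
Hence, to first order, $1-I_{AA}(b)\propto u^q$ for any $k(r)$. Jet events are
distributed as $u\,d^2b\propto du$ on $0<u<1$. If the central class contains a
fraction $f$ of them, then
\begin{equation}
{\cal R}=\frac{f^{-1}\int_{1-f}^1u^q\,du}{\int_0^1u^q\,du}
=\frac{1-(1-f)^{1+q}}{f}\,.
\end{equation}
For oxygen we take $v_A=\langle r^2\rangle/3=2.43$ fm$^2$ and
$\sigma^{in}_{OO}\approx1.35$ b. The 0--5\% class in $b$ then has
$f=1-\exp(-0.05\,\sigma^{in}_{OO}/4\pi v_A)\approx0.2$. We obtain
${\cal R}=1.42$ for $q=1/2$ and ${\cal R}=1.80$ for $q=1$, both without any
quenching in $pp$ collisions. This spread is close to the gap between the two
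scenarios of \cite{Z25}. Thus (\ref{ratio}) is a test only if the production
law and the temperature dependence of the coupling are already known.

\subsection{Lower and upper bounds on $I_{pp}$}

Under the assumptions (\ref{lin}), (\ref{pos}), (\ref{dep}), and to first order
in the medium,
\begin{equation}
\Delta\ge0\,,\qquad a^2\le\epsilon_{pp}\,\Delta\,.
\label{lower}
\end{equation}
For $\Delta>0$ this is (\ref{main}). If in addition $F_A\ge(1+\gamma)F_p\ge0$
for some $\gamma>0$, then
\begin{equation}
a^2/\Delta\;\le\;-\ln I_{pp}\;\le\;a/\gamma\,.
\label{interval}
\end{equation}
The number $\gamma$ depends on the nuclear structure and on the law
(\ref{dep}), but not on $k(r)$.

To prove these statements, define
\[
(F,G)=\int d^2r\,k(r)\int d\mu(\lambda)\,F(\lambda,\rr)G(\lambda,\rr)\,.
\]
By (\ref{pos}) this form is positive semidefinite. By (\ref{eps}) and
(\ref{gram}), $\epsilon_{AB}=(F_A,F_B)$. With $G=F_A-F_p$ we have
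\begin{equation}
\epsilon_{pp}=(F_p,F_p)\,,\qquad a=(F_p,G)\,,\qquad\Delta=(G,G)\,.
\label{three}
\end{equation}
The Cauchy--Schwarz inequality gives (\ref{lower}). If $G\ge\gamma F_p\ge0$,
then $a\ge\gamma\epsilon_{pp}$, which completes (\ref{interval}).

The test of the two scenarios is now simple. Without quenching in $pp$
collisions, $I_{pA}=I_{pA}^{pdf}$ for every nucleus. With it, and with
$\gamma>0$, one has $I_{pA}<I_{pA}^{pdf}$. Only the sign of the nPDF effect is
needed for a one-sided conclusion: if $I_{pA}<1\le I_{pA}^{pdf}$, then
(\ref{main}) remains true with $I_{pA}^{pdf}$ replaced by unity. An nPDF factor
above unity was found for Pb+Pb collisions at the LHC in \cite{Z25}.

An equivalent form of the bound is
$\epsilon_{pA}^2\le\epsilon_{pp}\epsilon_{AA}$. It becomes an equality if
$F_A\propto F_p$, so that $\epsilon_{AB}$ is a product of one factor for each
beam. In that case (\ref{main}) determines $I_{pp}$, and amounts to Aitken's
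extrapolation \cite{Aitken} of the sequence $AA$, $pA$, $pp$. The same proof,
with $k$ replaced by the azimuthal average of $\zeta\ge0$, gives
(\ref{main}) and (\ref{interval}) for the one-hadron factors $R$.

The interval (\ref{interval}) cannot be narrowed without information on $k(r)$,
even if the geometry is known. Take a single term in (\ref{dep}), and suppose
that $g(r)=F_A/F_p-1$ takes all values in $[\gamma,\infty)$, as in the example
of the next subsection. By (\ref{three}), the numbers $\epsilon_{pp}$, $a$ and
$\Delta$ are the moments of $g$ of orders 0, 1 and 2 with respect to
$kF_p^2\,d^2r$. Let $a,\Delta>0$ be given, and choose any $\epsilon$ with
$a^2/\Delta\le\epsilon<a/\gamma$. Put
\[
\bar g=a/\epsilon>\gamma\,,\qquad s^2=\Delta/\epsilon-\bar g^2\ge0\,.
\]
Concentrate $k$ on the two circles where $g$ equals $g_1=\gamma$ and
$g_2=\bar g+s^2/(\bar g-\gamma)$. Since $g_1<\bar g\le g_2$, we can choose
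non-negative weights such that the total mass is $\epsilon$ and the mean of $g$
is $\bar g$. The variance is then $(\bar g-g_1)(g_2-\bar g)=s^2$. So this $k$
reproduces $a$ and $\Delta$, and gives $\epsilon_{pp}=\epsilon$.

\subsection{Size of the effect for oxygen}

The law $n\propto T_AT_B$ can be solved with all fluctuations of the nucleon
positions. Take $A$ independent Gaussian nucleons of transverse variance $v_N$
per coordinate, with a Gaussian mean nuclear profile of variance $v_A$. The
function $F_A(r)$ is the mean thickness at distance $r$ from the struck parton.
It receives one term from the struck nucleon and $A-1$ terms from the others:
\begin{equation}
F_p=\frac{e^{-r^2/4v_N}}{4\pi v_N}\,,\qquad
F_A=F_p+(A-1)\frac{e^{-r^2/4v_A}}{4\pi v_A}\,.
\end{equation}
Here $g(r)$ increases from $\gamma=(A-1)w$ to infinity, where $w=v_N/v_A$. Let
$k\propto r^{\beta-2}$, which corresponds to a loss growing with the path length
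as $L^\beta$. Using $\int d^2r\,r^{\beta-2}e^{-cr^2}\propto c^{-\beta/2}$ in
(\ref{three}), we get
\begin{equation}
\frac{a}{\epsilon_{pp}}=\gamma\Big(\frac{2}{1+w}\Big)^{\beta/2},\qquad
\frac{\Delta}{\epsilon_{pp}}=\gamma^2w^{-\beta/2},\qquad
\frac{a^2/\Delta}{\epsilon_{pp}}=\Big(\frac{2\sqrt w}{1+w}\Big)^{\beta}.
\end{equation}
For $A=16$ and $v_N=0.16$ fm$^2$ (the gluon size of the proton \cite{KMW}), we
have $w=0.066$ and $\gamma=0.99$. In units of the true $\epsilon_{pp}$, the
interval (\ref{interval}) is
\begin{equation}
[0.69,\,1.17]\,,\quad[0.48,\,1.37]\,,\quad[0.23,\,1.88]\qquad
\mbox{for }\ \beta=1/2,\ 1,\ 2\,.
\end{equation}
The high energy limit with Bjorken expansion has $\beta=1$. In this case
$a=1.35\,\epsilon_{pp}$ and $\Delta=3.80\,\epsilon_{pp}$. A 10\% suppression of
$I_{OO}/I_{OO}^{pdf}$ then goes with a 2\% suppression in $p$+O collisions. So
in this example $I_{pO}/I_{pO}^{pdf}$ must be known to better than 1\%.

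A minimal size of the effect also follows from the UE multiplicities $N_{AB}$ in
jet events. Suppose that $n$ is proportional to the multiplicity density in all
three systems, as is natural if a QGP is formed in each. Suppose also that
(\ref{dep}) has one term, that $g(r)\ge0$ does not decrease, and that $k(r)$
does not increase. Then
\begin{equation}
\epsilon_{pp}\ge\frac{N_{pp}}{\Delta_N}\,\Delta\,,\qquad
a\ge\frac{N_{pA}-N_{pp}}{\Delta_N}\,\Delta\,,\qquad
\Delta_N=N_{AA}-2N_{pA}+N_{pp}\,.
\label{ue}
\end{equation}
Indeed, up to a common factor, $N_{pp}$, $N_{pA}-N_{pp}$ and $\Delta_N$ are
given by (\ref{three}) with $k=1$. For a non-decreasing function $\varphi(r)$
and a positive measure $dm$, Chebyshev's inequality reads
$\int k\varphi\,dm\int dm\le\int k\,dm\int\varphi\,dm$. The choice
$dm=F_p^2d^2r$, $\varphi=g^2$ gives the first relation in (\ref{ue}). The choice
$dm=gF_p^2d^2r$, $\varphi=g$ gives the second. The right-hand sides are free of
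first-order nPDF effects. Under these conditions a measurable gap in $a$
separates the two scenarios.

\subsection{Finite quenching}

Beyond first order, the trigger prefers short paths and dilute events, and
$\epsilon_{AB}$ is no longer a scalar product. In the model (\ref{poisson}) one
can restore positivity exactly by giving each event the weight
\[
W=e^{tN}\,,\qquad N=\int d^2r\,n(\rr)\,.
\]
If the UE multiplicity $N_{ch}$ at fixed geometry is Poissonian with mean $cN$,
the measurable weight $(1+t/c)^{N_{ch}}$ has exactly this mean. We assume that
$\langle W\rangle_{AB}$ is finite. With $\bar\zeta(\rr)=\zeta(-\rr)$, we choose
$t\ge\sup\zeta$ such that, for all $\rr$,
\begin{equation}
0\le t-\chi\le(t-\zeta)^\alpha(t-\bar\zeta)^{1-\alpha}\,.
\label{t}
\end{equation}

Such a $t$ exists if $p(\rr)=\int dx\,[P(x,\rr)+P(x,-\rr)]$ is bounded, that is,
if one center induces a bounded mean number of gluons. To see this, take
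$t\ge\sup p$ and define a positive measure on pairs $(u,v)$. It has the mass
$P(x,\rr)dx$ at $((1-x)^\nu,1)$, the mass $P(x,-\rr)dx$ at $(1,(1-x)^\nu)$, and
the mass $t-p(\rr)$ at $(1,1)$. The integrals of $u$, $v$ and
$u^\alpha v^{1-\alpha}$ are $t-\zeta$, $t-\bar\zeta$ and $t-\chi$. So (\ref{t})
is H\"older's inequality.

Let $\sigma^W_{AB}$ be the weighted trigger cross section divided by its nPDF
factor. Let $Y^W_{AB}$ be the ratio of the weighted numbers of pairs and
triggers, and put $I^W_{AB}=Y^W_{AB}/(I_{AB}^{pdf}Y_{pp})$, also for $AB=pp$.
Define
\[
\Gamma=\frac{\sigma^W_{pp}\,\sigma^W_{AA}}{(\sigma^W_{pA})^2}\,,\quad
a_W=I^W_{pp}-I^W_{pA}\,,\quad b_W=I^W_{pp}-I^W_{AA}\,,\quad
D=\Gamma b_W-2a_W\,.
\]
Then $\Gamma\ge1$ and, for $a_W\ne0$,
\begin{equation}
\frac1{I_{pp}}\;\ge\;I^W_{pp}
+\frac{2a_W^2}{D+\sqrt{D^2+4(\Gamma-1)a_W^2}}\,.
\label{all}
\end{equation}
This holds to all orders in the number of emitted gluons, with the trigger bias
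and arbitrary fluctuations of the fireball.

For the proof, let $\bar Z=\int d^2r\,\bar\zeta n$. Expanding the exponentials
gives
\begin{equation}
W\big[\alpha e^{-Z}+(1-\alpha)e^{-\bar Z}-e^{-X}\big]
=\sum_{j\ge1}\frac1{j!}\int C_j\prod_{i=1}^j n(\rr_i)\,d^2r_i\,,
\label{series}
\end{equation}
\[
C_j=\alpha\prod_i(t-\zeta_i)+(1-\alpha)\prod_i(t-\bar\zeta_i)
-\prod_i(t-\chi_i)\,,
\]
where $\zeta_i=\zeta(\rr_i)$, and similarly for $\bar\zeta_i$ and $\chi_i$. By
the inequality of arithmetic and geometric means, the first two terms of $C_j$
add up to at least $\prod_i(t-\zeta_i)^\alpha(t-\bar\zeta_i)^{1-\alpha}$. So
(\ref{t}) gives $C_j\ge0$. By (\ref{gram}), the average of (\ref{series}) is a
positive semidefinite matrix $M_{AB}$.

The same expansion shows that $S_{AB}=\langle We^{-Z}\rangle_{AB}$ is positive
semidefinite. Since $\sigma^W_{AB}\propto AB\,S_{AB}$, we have
$\Gamma=S_{pp}S_{AA}/S_{pA}^2\ge1$. Isotropy gives
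$\langle We^{-\bar Z}\rangle_{AB}=S_{AB}$, and by definition
$\langle We^{-X}\rangle_{AB}=S_{AB}I_{pp}I^W_{AB}$. Therefore
\[
M_{AB}=S_{AB}\big(1-I_{pp}I^W_{AB}\big)\,.
\]
Put $z=1/I_{pp}-I^W_{pp}$. The conditions $M_{pp}\ge0$ and
$M_{pA}^2\le M_{pp}M_{AA}$ become
\begin{equation}
z\ge0\,,\qquad(z+a_W)^2\le\Gamma z(z+b_W)\,.
\label{quad}
\end{equation}
The second condition is $(\Gamma-1)z^2+Dz-a_W^2\ge0$. Hence $z$ is not smaller
than the positive root, which is (\ref{all}).

If $\zeta$, $\chi$ and $t$ are scaled to zero together, (\ref{t}) is preserved,
$\Gamma\to1$, and $I^W_{pp}-1$ is of second order. Then (\ref{all}) reduces to
(\ref{main}). The bound weakens as $\Gamma$ grows. We expect it to be useful
only at high $p_T$, where a small $t$ satisfies (\ref{t}). For
$p_T^t\sim10$ GeV its right-hand side may well be below unity.

The quadratic (\ref{quad}) also shows how (\ref{main}) responds to effects that
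we have left out, such as multiple rescattering or a departure from (\ref{dep}).
Suppose that they multiply each $\epsilon_{AB}\ge0$ of (\ref{eps}) by an unknown
factor between $\eta$ and 1. Then
$\epsilon_{pA}^2\le\eta^{-2}\epsilon_{pp}\epsilon_{AA}$. This is (\ref{quad})
with $z=\epsilon_{pp}$, $a_W=a$, $b_W=2a+\Delta$ and $\Gamma=\eta^{-2}$. For the
values of $a$ and $\Delta$ in the oxygen example with $\beta=1$, allowing
$\eta=0.8$ lowers the bound from $0.48\,\epsilon_{pp}$ to
$0.24\,\epsilon_{pp}$. For any $\eta>0$, a non-zero $a$ still implies
$I_{pp}<1$.

\section{Summary}

We have shown that weak jet quenching in minimum bias $A+B$ collisions is a
positive semidefinite form in the two beams, provided that the production law
is positive definite. This gives the bound (\ref{main}) on $I_{pp}$ and the same
bound on $R_{pp}$. Unlike the centrality test of \cite{Z25}, it needs no value
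of the coupling, no path length dependence, no fireball profile and no event
selection. One geometric number gives an upper bound as well, and the interval
(\ref{interval}) is optimal. For independent gluon emission with power-like
spectra, Eq.~(\ref{all}) extends the lower bound to finite quenching.

We do not claim that quenching in $pp$ collisions is established by present
data. The ALICE double ratio indicates $\Delta>0$ for one-hadron spectra, but
$R_{pO}$ agrees with the nPDF baselines within errors \cite{ALICE_OO}, so the
right-hand side of (\ref{main}) is still compatible with zero. Also, the $p$+O
and O+O data were taken at 9.62 and 5.36 TeV and must be brought to a common
energy. The measurement that is needed is the minimum bias away-side factor
$I_{pO}$, together with $I_{OO}$. Within the class of models considered here,
any medium suppression of $I_{pO}$ implies jet quenching in $pp$ collisions, and
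(\ref{main}) gives its minimal size.

\begin{thebibliography}{99}

\bibitem{review} J.F. Grosse-Oetringhaus and U.A. Wiedemann, arXiv:2407.07484.

\bibitem{Z_pp} B.G. Zakharov, Phys. Rev. Lett. {\bf 112}, 032301 (2014).

\bibitem{Z_hl} B.G. Zakharov, JHEP {\bf 09}, 087 (2021).

\bibitem{Z_Ipp} B.G. Zakharov, JETP Lett. {\bf 116}, 347 (2022).

\bibitem{ALICE_Ipp} ALICE Collaboration, Phys. Lett. B {\bf 843}, 137649 (2023).

\bibitem{Z25} B.G. Zakharov, arXiv:2508.02623.

\bibitem{Z_IpA} B.G. Zakharov, JETP Lett. {\bf 120}, 169 (2024).

\bibitem{CMS_OO} CMS Collaboration, Phys. Rev. Lett. {\bf 136}, 162301 (2026).

\bibitem{ALICE_OO} ALICE Collaboration, arXiv:2606.19967.

\bibitem{ATLAS_OO} ATLAS Collaboration, arXiv:2606.20463.

\bibitem{STAR_OO} STAR Collaboration, arXiv:2604.13935.

\bibitem{ALICE_IOO} N. Mallick and J. Bae (for the ALICE Collaboration),
arXiv:2610.35331.

\bibitem{GMT} J. Gebhard, A. Mazeliauskas, and A. Takacs,
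JHEP {\bf 04}, 034 (2025).

\bibitem{Jonas} F. Jonas, C. Loizides, A. Mazeliauskas, P. Paakkinen, and
N. Strangmann, arXiv:2602.15928.

\bibitem{Faraday} C. Faraday, B. Bert, J. Brand, W. Vogelsang, and
W.A. Horowitz, arXiv:2604.18010.

\bibitem{ST} M. Strikman and D. Treleani,
Phys. Rev. Lett. {\bf 88}, 031801 (2002).

\bibitem{GLV} M. Gyulassy, P. L\'evai, and I. Vitev,
Nucl. Phys. B {\bf 594}, 371 (2001).

\bibitem{Z01} B.G. Zakharov, JETP Lett. {\bf 73}, 49 (2001).

\bibitem{Arnold} P. Arnold, Phys. Rev. D {\bf 80}, 025004 (2009).

\bibitem{Bjorken} J.D. Bjorken, Phys. Rev. D {\bf 27}, 140 (1983).

\bibitem{BDMS} R. Baier, Yu.L. Dokshitzer, A.H. Mueller, and D. Schiff,
JHEP {\bf 09}, 033 (2001).

\bibitem{Lappi} T. Lappi, Phys. Lett. B {\bf 643}, 11 (2006).

\bibitem{Trento} J.S. Moreland, J.E. Bernhard, and S.A. Bass,
Phys. Rev. C {\bf 92}, 011901 (2015).

\bibitem{Giacalone} G. Giacalone, arXiv:2208.06839.

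\bibitem{KL} D. Kharzeev and E. Levin, Phys. Lett. B {\bf 523}, 79 (2001).

\bibitem{Mueller} A.H. Mueller, Phys. Rev. D {\bf 2}, 2963 (1970).

\bibitem{sigma} C. Loizides, J. Kamin, and D. d'Enterria,
Phys. Rev. C {\bf 97}, 054910 (2018);
CMS Collaboration, Phys. Lett. B {\bf 759}, 641 (2016).

\bibitem{mult} ALICE Collaboration, arXiv:2211.15364; arXiv:1210.3615;
arXiv:1512.06104.

\bibitem{Aitken} A.C. Aitken, Proc. Roy. Soc. Edinburgh {\bf 46}, 289 (1926).

\bibitem{KMW} H. Kowalski, L. Motyka, and G. Watt,
Phys. Rev. D {\bf 74}, 074016 (2006).

\end{thebibliography}

\end{document}
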